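\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}

\title[The error term for hermitian forms]{The size of the error term for representations of integers by indefinite hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11D45, 11E39; Secondary 11P21, 11P55}
\keywords{Representation by hermitian forms, hyperbolic lattice points, circle problem}

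\begin{document}
\begin{abstract}
Let $Q$ be a hermitian form of signature $(n,1)$, $n\ge2$, over a maximal order of $\F=\R,\C$ or $\HH$. We study the error term in Lauret's asymptotic formula for the number of integral solutions of $Q[x]=-k$ with $|x_{n+1}|\le t$. For $\F=\HH$ we prove that its exact exponent is $4n$. For $\F=\C$ we prove that its exact exponent in mean square is $2n-3/2$, and that for $n\ge3$ it is $O(t^{2n-2+\theta})$, where $\theta$ is any exponent valid in the circle problem with arbitrary centre. No spectral hypothesis is made. Except in the complex hyperbolic plane, the upper bounds persist when the counting region is centred at any point of hyperbolic space. So does the optimal exponent $n-2$ for $\F=\R$ and $n\ge4$.
\end{abstract}
\maketitle

\section{Introduction}

An indefinite form that represents an integer usually does so in infinitely many ways, and one counts the representations in an expanding region. When there are enough variables, the leading term is a product of local densities, as in the work of Hardy--Littlewood and Siegel. This paper concerns the size of the remainder for forms of signature $(n,1)$.

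Let $\F=\R,\C$ or $\HH$, let $r=\dim_\R\F$, and put $\rho=(n+1)r/2-1$. Fix a maximal order $\OO\subset\F$, of covolume $v_\OO$, a hermitian matrix $Q\in\mathrm M(n+1,\OO)$ of signature $(n,1)$, and an integer $k\ne0$. Write $Q(x,y)=x^*Qy$ and $Q[x]=Q(x,x)$. A vector $z\in\F^{n+1}$ with $Q[z]=-1$ determines a point of the hyperbolic space $\mathrm H^n_\F$, which we call the \emph{centre}. Define
\[
N_t(z)=\#\{x\in\OO^{n+1}:Q[x]=-k,\ |Q(z,x)|\le t\},\qquad E_t(z)=N_t(z)-Ct^{2\rho},
\]
where
\begin{equation}\label{eq:C}
C=\frac{\vol(S^{nr-1})\vol(S^{r-1})}{4\rho\,v_\OO^{\,n+1}\,|\det Q|^{r/2}}\;\delta(Q,-k).
\end{equation}
Here $\det Q$ is the product of the $n+1$ real eigenvalues of $Q$, and $\delta(Q,-k)$ is the product over all primes of the local densities of the equation $Q[x]=-k$.

By the \emph{block case} we mean the situation
\begin{equation}\label{eq:block}
Q=\begin{pmatrix}A&\\&-a\end{pmatrix},\qquad z=z_0:=a^{-1/2}e_{n+1},\qquad k>0,
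\end{equation}
with $A$ positive definite, $a\in\mathbb N$, and $-k$ represented by $Q$. Then $N(t):=N_{\sqrt a\,t}(z_0)$ counts the solutions with $|x_{n+1}|\le t$. We put $E(t)=N(t)-a^\rho Ct^{2\rho}$.

Extending a theorem of Ratcliffe and Tschantz \cite{RT}, Lauret \cite[Thm.~5.1]{La} proved that $E(t)=O(t^\tau)$ with $\tau<2\rho$ for $\F=\R,\C$. For $\F=\HH$ he obtained a formula whose leading coefficient is left as a sum over orbits. For $\F=\R$ and $n\ge3$ he has $\tau=n-3/2$, and in general $\tau$ depends on the exceptional eigenvalues of an arithmetic quotient of $\mathrm H^n_\F$. His proof rests on the lattice point theorems of Lax--Phillips \cite{LP}, Levitan \cite{Le} and Bruggeman--Miatello--Wallach \cite{BMW}. Even in the absence of exceptional eigenvalues, these stop at the exponent $2\rho\,nr/(nr+1)$, that is, at
\begin{equation}\label{eq:old}
n-2+\frac2{n+1},\qquad 2n-1+\frac1{2n+1},\qquad 4n+1-\frac1{4n+1}
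\end{equation}
for $\F=\R,\C,\HH$ respectively. (In \cite[Thm.~3.2]{La} the real dimension $nr$ occurring in \cite{BMW} is replaced by $n$. The resulting statement is false in general; see Remark~\ref{rmk:dimension}.)

Our main result is Theorem~\ref{thm:main}. With the notation $\|f\|_T=(T^{-1}\int_T^{2T}|f(t)|^2dt)^{1/2}$, it gives in the block case
\begin{align}
&E(t)\ll t^{4n+\eps},\qquad E(t)=\Omega(t^{4n}\log\log t)&&(\F=\HH,\ n\ge2),\label{eq:i1}\\
&E(t)\ll t^{2n-2+\frac{131}{208}+\eps},\qquad \|E\|_T\asymp T^{2n-3/2}&&(\F=\C,\ n\ge3),\label{eq:i2}\\
&E(t)\ll t^{8/3+\eps},\qquad T^{5/2}\ll\|E\|_T\ll T^{5/2+\eps}&&(\F=\C,\ n=2).\label{eq:i3}
\end{align}
Thus, for every $n\ge2$, the exponent is determined pointwise in the quaternionic case and in mean square in the complex case. The upper bounds in \eqref{eq:i1} and \eqref{eq:i2} hold for $E_t(z)$ with \emph{any} $Q$, any $k\ne0$ and any centre $z$, rational or not. In the same generality we obtain, for $\F=\R$, the bound $E_t(z)\ll t^{n-2}$ if $n\ge5$ and $E_t(z)\ll t^{2+\eps}$ if $n=4$. The exponent $n-2$ cannot be lowered, for the reason found by Phillips and Rudnick \cite{PR}.

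The number $131/208$ comes from the circle problem. For $\F=\C$, call $\theta\in(1/2,1]$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\#\{y\in\OO:|y-y_0|\le R\}=\pi R^2/v_\OO+O(R^\theta)\qquad(R\ge1)
\end{equation}
uniformly in $y_0\in\C$. Huxley \cite{Hu} proved that every $\theta>131/208$ is admissible, and one expects every $\theta>1/2$ to be so. We show that $E_t(z)\ll t^{2n-2+\theta}$ for $n\ge3$ and each admissible $\theta$. The optimal pointwise bound $t^{2n-3/2+\eps}$ therefore follows from this form of the circle conjecture. We do not prove it unconditionally, and we have nothing to add for $\F=\R$ and $n=2,3$.

In the block case $N(t)$ is a sum of representation numbers of $A$. Real hyperboloids have been studied from this point of view by Lowry-Duda \cite{LD}. For a general centre no such decomposition exists. In another direction, Chatzakos and Dimakis \cite{CD} recently obtained square root cancellation in real hyperbolic lattice counting for almost every centre (see also \cite{CDK}). Their method says nothing about a prescribed centre, and our lower bounds show that square root cancellation fails at $z_0$.

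Our starting point is Kloosterman's form of the circle method \cite{Kl}, \cite[Ch.~20]{IK}. For a fixed smooth weight this is classical, as is the shape of the constant \eqref{eq:C}; see \cite{HB}. A nearly sharp cutoff brings in the dual lattice vectors close to the line $z\F$, and the task is to control them for every $z$. For $\F=\HH$ we use the inequalities of Eskin, Margulis and Mozes \cite{EMM} on the space of lattices. The application of such estimates to theta series is due to G\"otze \cite{Go} and to Buterus, G\"otze, Hille and Margulis \cite{BGHM}. For $\F=\C$ we show that only a lacunary sequence of rational lines approximating $z\C$ matters, and that each of these lines contributes a Euclidean circle problem.

Section~2 sets up the notation and two basic estimates, and Section~3 treats the smoothed counting function. The upper bounds are proved in Section~4 for $\HH$, and in Sections~5 and~6 for $\C$. Section~7 contains the lower bounds. The main theorem is stated in Section~8, followed by a remark and examples.

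\section{Lattices and cutoffs}

Put $p=nr$ and $d=p+r=2\rho+2$. We assume throughout that $p\ge4$ and that $t$ is large. We write $e(s)=e^{2\pi is}$, and $x\cdot y$ for the Euclidean inner product. The letter $\eps$ denotes an arbitrarily small positive number, not always the same. Implied constants may depend on $\OO,Q,k,\eps$ and on a compact set containing $z$.

Choose $g\in\mathrm{GL}(n+1,\F)$ with $Q=g^*I_{n,1}g$ and $gz=e_{n+1}$, where $I_{n,1}=\mathrm{diag}(1,\dots,1,-1)$. The lattice $L=g\OO^{n+1}$ has covolume $V=v_\OO^{n+1}|\det Q|^{r/2}$. For $x=(x_+,x_-)\in\F^n\times\F$ put
\[
q(x)=|x_+|^2-|x_-|^2,\qquad \langle x,y\rangle=2(x_+\cdot y_+-x_-\cdot y_-).
\]
Then $q(L)\subset\Z$ and
\[
N_t(z)=\#\{x\in L:q(x)=-k,\ |x_-|\le t\}.
\]
The dual $L^*$ of $L$ with respect to $\langle\,,\rangle$ is a right $\OO$-module containing $L$ with finite index. Since its points are $\gg1$ apart, any translate of the set $\{|\xi_+|\le Y_1,\ |\xi_-|\le Y_2\}$ contains
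\begin{equation}\label{eq:pack}
\ll(1+Y_1)^p(1+Y_2)^r
\end{equation}
points of $L^*$.

For $(h,c)=1$ and $\xi\in L^*$ define
\[
G(h,c;\xi)=c^{-d}\sum_{x\in L/cL}e\Big(\frac{h(q(x)+k)+\langle x,\xi\rangle}c\Big),\qquad
S_c(\xi)=\sum_{h\in(\Z/c\Z)^\times}G(h,c;\xi).
\]
Let $c_0$ be the largest divisor of $c$ composed of primes dividing $2[L^*:L]$, and let $\bar h$ be the inverse of $h$ modulo $c$. The following standard lemma holds for any nondegenerate integer-valued quadratic lattice of rank $d$, uniformly in $k$ and $\xi$.

\begin{lemma}\label{lem:gauss}
For every interval $I$ of residues modulo $c$,
\[
\sum_{\bar h\in I}G(h,c;\xi)\ll(c,k)^{1/2}\gamma_c,\qquad\text{where }\gamma_c:=c_0^{1/2}c^{(1-d)/2+\eps}.
\]
\end{lemma}
\begin{proof}
At the cost of a factor $\log2c$, it suffices to bound the complete sums $\sum_he(j\bar h/c)G(h,c;\xi)$. These factor according to $c=c_0c_1$. Modulo $c_0$, squaring shows that each normalized Gauss sum is $O(c_0^{-d/2})$, so this factor is $O(c_0^{1-d/2})$. Modulo $c_1$ we complete the square. Up to a factor of modulus one, we get $c_1^{-d/2}$ times a Kloosterman or Sali\'e sum, one of whose arguments is a unit multiple of $k$. Such a sum is $O((c_1,k)^{1/2}c_1^{1/2+\eps})$.
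\end{proof}

As $\sum_{c\le Y}c_0^{1/2}\ll Y$, the factor $c_0^{1/2}$ can be ignored in sums of powers of $c$. The sum $\sum_{c\mid m}S_c(0)$ is $m^{1-d}$ times the number of solutions of $q(x)\equiv-k$ in $L/mL$. Hence $\delta(Q,-k)=\sum_cS_c(0)$, and the series converges absolutely. If $-k$ is represented, each Euler factor is positive by Hensel's lemma, so $C>0$.

Let $t^{-1}\le H\le t/2$. A \emph{cutoff of radius $t$ and width $H$} is a function $W(y)=w(|y|)$ on $\F$, where $w$ is smooth, $w=1$ on $[0,t-H]$, $w=0$ on $[t+H,\infty)$, and $w^{(j)}\ll_jH^{-j}$ for $j\ge0$. We set
\[
\mathcal N(W)=\sum_{x\in L,\ q(x)=-k}W(x_-),\qquad
\mathcal E(W)=\mathcal N(W)-C\int_0^\infty w(s)\,d(s^{2\rho}).
\]
If $W^\pm$ are cutoffs with $W^-\le1_{|y|\le t}\le W^+$, then
\begin{equation}\label{eq:sandwich}
|E_t(z)|\le|\mathcal E(W^+)|+|\mathcal E(W^-)|+O(t^{d-3}H).
\end{equation}

For $u\in\R$ put $\zeta=u+it^{-2}$, and define
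\begin{align*}
I^+_\zeta(\eta)&=\int_{\F^n}e(\zeta|x|^2-2x\cdot\eta)\,dx=(-2i\zeta)^{-p/2}e(-|\eta|^2/\zeta),\\
I^-_\zeta(\eta)&=\int_\F W(y)\,e(-\zeta|y|^2+2y\cdot\eta)\,dy.
\end{align*}
By polar coordinates and Fourier inversion,
\begin{equation}\label{eq:inversion}
\int_\R I^+_\zeta(\eta)e(-\zeta s)\,du=\frac{s^{p/2-1}}2\int_{S^{p-1}}e(-2\sqrt s\,\omega\cdot\eta)\,d\omega\qquad(s>0),
\end{equation}
and the left side vanishes for $s\le0$.

\begin{lemma}\label{lem:osc}
We always have $I^-_\zeta(\eta)\ll t^{r-1}|\zeta|^{-1/2}$. If $|\eta|\ge4t|\zeta|$, then
\[
I^-_\zeta(\eta)\ll K(|\eta|),\qquad\text{where }K(s):=t^{(r-1)/2}s^{-(r+1)/2}(1+Hs)^{-10}.
\]
Also $\widehat W(\eta)\ll K(|\eta|)$ for all $\eta\neq0$.
\end{lemma}
\begin{proof}
The amplitude $W(y)e^{2\pi|y|^2/t^2}$ has variation $O(1)$ on every real line. The second derivative test in one coordinate gives $t^{r-1}\min(t,|u|^{-1/2})$, which is the first bound.

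If $|\eta|\ge4t|\zeta|$, then $t|\eta|\ge4$. On the support of $W$ the phase $-u|y|^2+2y\cdot\eta$ has gradient of length at least $|\eta|$, and its second derivatives are $O(|\eta|/t)$. Split $W$, smoothly on the scale $t$, into a part supported in $|y|\le t/2$ and a part supported in $|y|\ge t/4$. Integration by parts bounds the first part by $O_j(t^r(t|\eta|)^{-j})$ for every $j$.

In the second part put $s=|y|$. The integral over the unit sphere is $\sum_\pm e(\pm2s|\eta|)m_\pm(s|\eta|)$, with $m_\pm^{(j)}(x)\ll_jx^{(1-r)/2-j}$. The radial phases $-us^2\pm2s|\eta|$ have derivative of size $|\eta|$. After $j\ge1$ integrations by parts we get $O(t^{r-1}(t|\eta|)^{(1-r)/2}H^{1-j}|\eta|^{-j})$. Take $j=1$ and $j=11$. The same proof with $\zeta=0$ bounds $\widehat W(\eta)$ for $t|\eta|\ge1$, and that bound is trivial for $t|\eta|<1$.
\end{proof}

\section{A smoothed lattice point theorem}

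Call $\xi\in L^*$ \emph{steep} if $\xi\ne0$ and $|\xi_+|\le|\xi_-|/2$. We abbreviate
\[
v=ct|\zeta|,\qquad I_\zeta(\eta)=I^+_\zeta(\eta_+)I^-_\zeta(\eta_-).
\]
Note that $|I^+_\zeta(\xi_+/c)|=|2\zeta|^{-p/2}\exp(-2\pi|\xi_+|^2/v^2)$.

\begin{proposition}\label{prop:smooth}
There are coefficients $S_c(\xi,u)\ll\gamma_c$, equal to $S_c(\xi)$ for $|u|\le1/(2ct)$, such that
\begin{equation}\label{eq:dual}
\begin{split}
\mathcal E(W)={}&\frac1V\sum_{c\le t}\ \sum_{\xi\text{ steep}}\ \int_{\substack{|u|\le1/(ct)\\4v\le|\xi_-|}}S_c(\xi,u)\,e(k\zeta)\,I_\zeta(\xi/c)\,du\\
&+O(t^{d-4}+t^{\sigma+\eps}),
\end{split}
\end{equation}
where $\sigma=n/2$, $n+1/2$, $2n+5/2$ for $\F=\R,\C,\HH$. The term $(c,\xi)$ is
\begin{equation}\label{eq:term}
\ll\gamma_c\,t^{p-2}K(|\xi|/c)\,e^{-|\xi_+|^2}\min\Big(1,\frac c{t|\xi_+|}\Big)^{p/2-1}.
\end{equation}
Consequently, provided that $H=1$ when $\F=\R$,
\begin{equation}\label{eq:smooth}
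\mathcal E(W)\ll t^{d-4}+t^{\sigma+\eps}+t^{p-2}\Big(\frac tH\Big)^{(r-1)/2}\sum_{c\le t}c^{(1+r-p)/2+\eps}.
\end{equation}
\end{proposition}
\begin{proof}
Apply the Farey dissection of order $\lfloor t\rfloor$ to
\[
\mathcal N(W)=\int_0^1\sum_{x\in L}W(x_-)\,e\big((\alpha+it^{-2})(q(x)+k)\big)\,d\alpha.
\]
The arc at $h/c$ consists of the points $h/c+u$ with $-1/(cc')\le u\le1/(cc'')$, where $c',c''\in(t,t+c]$ and $c'\equiv\bar h\equiv-c''\pmod c$. For fixed $c$ and $u$ this restricts $\bar h$ to an interval. There is no restriction if $|u|\le1/(2ct)$, and no $h$ qualifies if $|u|>1/(ct)$. Let $S_c(\xi,u)$ be the sum of $G(h,c;\xi)$ over the qualifying $h$. Poisson summation on the cosets of $cL$ gives
\[
\mathcal N(W)=\frac1V\sum_{c\le t}\int_{|u|\le1/(ct)}\sum_{\xi\in L^*}S_c(\xi,u)\,e(k\zeta)\,I_\zeta(\xi/c)\,du.
\]
In this range $v\le\sqrt2$.

Consider the nonzero $\xi$ which are not steep, or which are steep with $|\xi_-|<4v$. The former have $|\xi_+|\gg|\xi|\gg1$. The latter are $O(1)$ in number and occur only if $v\gg1$. So the sum of $\exp(-2\pi|\xi_+|^2/v^2)$ over all of them is $O(v^{(p+1)/2})$. By the first bound of Lemma~\ref{lem:osc}, they contribute
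\begin{equation}\label{eq:minor}
\ll\sum_{c\le t}\gamma_c\,t^{r-1}(ct)^{(p-1)/2}\ll t^{p/2+r-3/2}\sum_{c\le t}c^{-r/2+\eps}\ll t^{\sigma+\eps}.
\end{equation}

For $\xi=0$, replace $S_c(0,u)$ by $S_c(0)$ and integrate over all of $\R$. This changes the integrand only for $|u|>1/(2ct)$, and again costs \eqref{eq:minor}. By \eqref{eq:inversion} the completed integral is
\[
\frac{\vol(S^{p-1})}2\int_\F W(y)(|y|^2-k)_+^{p/2-1}dy=\frac{\vol(S^{p-1})}2\int_\F W(y)|y|^{p-2}dy+O(t^{d-4}).
\]
Completing the sum over $c$ costs $O(t^{(d-1)/2+\eps})$, and $(d-1)/2\le\sigma$. This produces the constant \eqref{eq:C} and proves \eqref{eq:dual}.

For the remaining terms use the second bound of Lemma~\ref{lem:osc}. With $b=|\xi_+|/(ct)$ we have $\exp(-2\pi|\xi_+|^2/v^2)\le\exp(-|\xi_+|^2-b^2/|\zeta|^2)$ and
\[
\int_\R|\zeta|^{-p/2}e^{-b^2/|\zeta|^2}du\ll\min(t^2,b^{-1})^{p/2-1}.
\]
This gives \eqref{eq:term}. By \eqref{eq:pack}, the sum of $e^{-|\xi_+|^2}$ over $0<|\xi|\le Y$ is $O(Y^r)$. Finally,
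\begin{equation}\label{eq:dyadic}
\sum_{Y\gg1\text{ dyadic}}Y^rK(Y/c)\ll c^{r+\eps}(t/H)^{(r-1)/2},
\end{equation}
and \eqref{eq:smooth} follows.
\end{proof}

\section{The quaternionic case}

Here $\F=\HH$ and $n\ge2$, so $p=4n\geq8$. The estimate \eqref{eq:smooth} gives
\begin{equation}\label{eq:Hsmooth}
\mathcal E(W)\ll t^{4n}\qquad\text{for }H\gg t^{-1/3}.
\end{equation}
We need to reach $H\asymp t^{-1}$.

For $s\in\R$ and $y>0$ let $D_{s,y}\in\mathrm{SL}(2,\R)$ be the map $(x,\xi)\mapsto(y^{1/2}x,\,y^{-1/2}(\xi-sx))$. Then
\begin{equation}\label{eq:compose}
D_{s',y'}D_{s,y}=D_{s+ys',\,yy'}.
\end{equation}
For a lattice $\Lambda$ in Euclidean space put $\vartheta(\Lambda)=\sum_{x\in\Lambda}e^{-\pi|x|^2}$. The next lemma is the argument of \cite[\S5]{EMM}, in the manner of \cite{BGHM}, for a representation with trivial summands.

\begin{lemma}\label{lem:EMM}
Let $\mathrm{SL}(2,\R)$ act on $\R^m=(\R^2)^4\oplus\R^{m-8}$ by the standard representation on each $\R^2$ and trivially on the last summand. For every lattice $\Lambda\subset\R^m$ and $0<y\le1$,
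\[
\int_{-1/2}^{1/2}\vartheta(D_{s,y}\Lambda)^{1/2}ds\ll_{m,\eps}y^{-\eps}\vartheta(\Lambda)^{1/2}.
\]
\end{lemma}
\begin{proof}
We first show that there is $C_1=C_1(m)$ such that
\begin{equation}\label{eq:linear}
\frac12\int_{-1}^1|D_{s,y}P|^{-1/2}ds\le C_1|P|^{-1/2}\qquad\big(0\ne P\in\textstyle\bigwedge^i\R^m,\ 0<y\le1\big).
\end{equation}
The irreducible constituents of $\bigwedge^i\R^m$ are of the form $\mathrm{Sym}^j\R^2$ with $j\le4$. Passing to the largest component, we may assume that $P$ lies in one of them, and that $j\geq1$. Over $\C$ the binary form $P$ is a product of $j$ linear forms, and the norm of such a product is comparable to the product of the norms. By H\"older's inequality it therefore suffices to show, for unit vectors $(x,\xi)\in\C^2$, that
\[
\int_{-1}^1|D_{s,y}(x,\xi)|^{-2}ds=\int_{-1}^1\frac{y\,ds}{y^2|x|^2+|\xi-sx|^2}\ll1.
\]
The integral is at most $\pi/|x|^2$, and its integrand is bounded if $|x|\le1/2$. This proves \eqref{eq:linear}.

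Let $1/\alpha_i(\Lambda)$ be the least covolume of a sublattice of rank $i$, with $\alpha_0=1$. Minkowski's second theorem gives $\vartheta\asymp_m\max_i\alpha_i$. Fix $y_0\le1/3$ with $C_1+1\le y_0^{-\eps}$, and put $\mathcal Af(\Lambda)=\frac12\int_{-1}^1f(D_{s,y_0}\Lambda)\,ds$. Let $\omega\ge1$ bound the norms of $D_{s,y_0}^{\pm1}$, $|s|\le1$, on all exterior powers.

Let $\Delta$ be a primitive sublattice attaining $\alpha_i(\Lambda)$. If every other primitive sublattice of rank $i$ has covolume greater than $\omega^2\covol\Delta$, then $D_{s,y_0}\Delta$ attains $\alpha_i(D_{s,y_0}\Lambda)$, and \eqref{eq:linear} applies. Otherwise there is another one, $\Delta'$, and
\[
\covol(\Delta\cap\Delta')\covol(\Delta+\Delta')\le\covol\Delta\,\covol\Delta'\le\omega^2\alpha_i^{-2}.
\]
Then $\alpha_i^2\le\omega^2\alpha_{i-j}\alpha_{i+j}$ for some $j\ge1$. In both cases
\[
\mathcal A\alpha_i^{1/2}\le C_1\alpha_i^{1/2}+\omega\max_{1\le j\le\min(i,m-i)}(\alpha_{i-j}\alpha_{i+j})^{1/4},
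\]
an empty maximum being zero. Put $\Phi=\sum_{i=0}^m\kappa^{i(m-i)}\alpha_i^{1/2}$ with $\kappa=1/((m+1)\omega)$. Since $\kappa^{i(m-i)}(\alpha_{i-j}\alpha_{i+j})^{1/4}\le\kappa^{j^2}\Phi$, we get $\mathcal A\Phi\le(C_1+1)\Phi\le y_0^{-\eps}\Phi$.

By \eqref{eq:compose}, $\mathcal A^\nu\Phi(\Lambda)$ is the expectation of $\Phi(D_{s,y_0^\nu}\Lambda)$ for $s=s_1+y_0s_2+\dots+y_0^{\nu-1}s_\nu$, with the $s_j$ independent and uniform on $[-1,1]$. The density of $s$ equals $1/2$ on $[-1/2,1/2]$. As $\Phi\asymp_{m,\eps}\vartheta^{1/2}$, the lemma holds for $y=y_0^\nu$. Changing $y$ by a bounded factor changes $\Phi$ by a bounded factor, so it holds for all $y$.
\end{proof}

Put $X=t^2$ and
\[
F(\beta)=\sum_{x\in L,\ q(x)=-k}e(\beta|x_-|^2)\,e^{-2\pi|x|^2/X}.
\]

\begin{lemma}\label{lem:F}
For $B\ge2/t$ we have $\int_{B\le|\beta|\le2B}|F(\beta)|\,d\beta\ll B(1+B)^2t^{4n+\eps}$.
\end{lemma}
\begin{proof}
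We regard $\F^n$ and $\F$ as real vector spaces. For $\zeta_j=s_j+iy_j$ in the upper half-plane, let $\vartheta(\zeta_1,\zeta_2)$ be the value of $\vartheta$ at the lattice
\[
\big\{\big(D_{s_1,y_1}(x_+,\xi_+),\,D_{s_2,y_2}(x_-,\xi_-)\big):x,\xi\in L^*\big\}\subset\R^{2d}.
\]
In each real coordinate, $|D_{s,y}(x,\xi)|^2=|(s+iy)x-\xi|^2/y$. Since $\mathrm{SL}(2,\Z)$ preserves $L^*\times L^*$, it follows that $\vartheta(\gamma\zeta_1,\gamma\zeta_2)=\vartheta(\zeta_1,\zeta_2)$ for $\gamma\in\mathrm{SL}(2,\Z)$. Summing first over $\xi$ and then over $x$ by means of \eqref{eq:pack}, we also get
\begin{equation}\label{eq:theta}
\vartheta(\zeta_1,\zeta_2)^{1/2}\ll(y_1+y_1^{-1})^{p/4}(y_2+y_2^{-1}).
\end{equation}

Now $F(\beta)=\int_0^1\Theta(\alpha,\beta)\,d\alpha$, where
\[
\Theta(\alpha,\beta)=\sum_{x\in L}e\big(\alpha(q(x)+k)+\beta|x_-|^2\big)e^{-2\pi|x|^2/X}.
\]
Expand $|\Theta|^2$, fix the difference $x$ of the two variables, and apply Poisson summation to their midpoint. The result is
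\[
|\Theta|^2\ll t^d\sum_{x,\xi\in L^*}\exp\Big(-\frac{\pi|x|^2}X-\pi X|\alpha x_+-\xi_+|^2-\pi X|(\alpha-\beta)x_--\xi_-|^2\Big),
\]
that is, $|\Theta(\alpha,\beta)|\ll t^{d/2}\vartheta(\alpha+i/X,\alpha-\beta+i/X)^{1/2}$.

Fix $\alpha=h/c+u$ with $(h,c)=1$, $c\le t$ and $|u|\le1/(ct)\le B/2$. Put $y=\min(B,1)^2\geq1/X$. Cover the range of $\beta$ by $O(B/y)$ intervals of length $y$ with centres $\beta_0$ in that range. By \eqref{eq:compose} and Lemma~\ref{lem:EMM}, the mean of $|\Theta(\alpha,\beta)|$ over such an interval is
\[
\ll t^{d/2+\eps}\,\vartheta(\alpha+i/X,\ \alpha-\beta_0+iy)^{1/2}.
\]
Apply an element of $\mathrm{SL}(2,\Z)$ sending $h/c$ to $\infty$. The imaginary part of the first argument becomes $v^{-2}\ge1/2$. That of the second becomes
\[
\frac y{c^2|u-\beta_0+iy|^2}\asymp\frac1{c^2(1+B)^2}.
\]
By \eqref{eq:theta} the mean is $O(t^{d/2+\eps}v^{-p/2}c^2(1+B)^2)$. Integrating over $\alpha$, we bound the integral in the lemma by a constant times
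\[
B(1+B)^2t^{d/2+\eps}\sum_{c\le t}c^3\int_\R(ct|\zeta|)^{-p/2}du\ll B(1+B)^2t^{p+\eps}\sum_{c\le t}c^{3-p/2}.
\]
The last sum is $O(\log t)$ because $p\ge8$.
\end{proof}

\begin{proposition}\label{prop:H}
For $\F=\HH$ and $n\ge2$ we have $E_t(z)\ll t^{4n+\eps}$.
\end{proposition}
\begin{proof}
Choose $\psi,\chi\in C_c^\infty(-1,1)$ of integral one, with $\psi$ even and nonnegative, and with the moments of $\chi$ of orders $1,\dots,5$ equal to zero. Put $Y=t^{2/3}$ and $S(X)=N_{\sqrt X}(z)$. By \eqref{eq:Hsmooth},
\begin{equation}\label{eq:chi}
\begin{split}
\int S(X+Ys)\chi(s)\,ds&=C\int(X+Ys)^{2n+1}\chi(s)\,ds+O(t^{4n})\\
&=CX^{2n+1}+O(t^{4n}).
\end{split}
\end{equation}
The difference between $\int S(X+s)\psi(s)\,ds$ and \eqref{eq:chi} is $\sum_{q(x)=-k}U(|x_-|^2)$, where $U\in C_c^\infty(\R)$ has Fourier transform
\[
\widehat U(\beta)=e(-\beta X)\,\frac{\widehat\chi(Y\beta)-\widehat\psi(\beta)}{2\pi i\beta}.
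\]
On the quadric, $2|x_-|^2=|x|^2+k$. Hence this difference equals
\[
e^{-2\pi k/X}\int_\R\widehat U(\beta+2i/X)F(\beta)\,d\beta.
\]
For $|\beta|\le2/t$ the moment conditions give $\widehat U(\beta+2i/X)\ll t^{-1}+Y^6t^{-5}\ll t^{-1}$. Also $F(\beta)\ll t^{4n+2}$, since \eqref{eq:Hsmooth} implies $N_s(z)\ll(1+s)^{4n+2}$. So this range contributes $O(t^{4n})$. For $|\beta|\ge2/t$ we have $\widehat U(\beta+2i/X)\ll|\beta|^{-1}(1+|\beta|)^{-3}$, and Lemma~\ref{lem:F} gives $O(t^{4n+\eps})$. Therefore
\[
\int S(X+s)\psi(s)\,ds=CX^{2n+1}+O(t^{4n+\eps}).
\]
The left side lies between $S(X-1)$ and $S(X+1)$. Applying this with $X\pm1$ in place of $X$ completes the proof.
\end{proof}

\section{The complex case}

Here $\F=\C$, $n\ge3$ and $H\asymp t^{-2/3}$. The lattice $L^*$ lies in a fixed rational multiple of $g\OO^{n+1}$, and nonzero elements of $\OO$ have modulus at least one. Hence, for the complex exterior product,
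\begin{equation}\label{eq:wedge}
|\xi_1\wedge\dots\wedge\xi_j|\gg1\qquad\text{if $\xi_1,\dots,\xi_j\in L^*$ are independent over $\C$.}
\end{equation}

Fix a small constant $\kappa>0$. Call a complex line $\ell$ \emph{resonant} if it contains a steep $\xi\in L^*$ with $|\xi_+||\xi|\le\kappa$. Its \emph{height} $h_\ell\gg1$ is the length of a shortest nonzero vector of $L^*\cap\ell$. That vector satisfies the same inequality. If two resonant lines have heights within a factor $2$ of each other, the exterior product of their shortest vectors is $O(\kappa)$. For $\kappa$ small enough, \eqref{eq:wedge} forces the lines to coincide. Thus
\begin{equation}\label{eq:lacunary}
\sum_{\ell\text{ resonant}}h_\ell^{-s}\ll_s1\qquad(s>0).
\end{equation}
Identify $\ell$ with $\C$ by a complex linear isometry. The $\OO$-module $L^*\cap\ell$ then becomes $\mu\mathfrak a$, where $|\mu|\asymp h_\ell$ and $\mathfrak a$ belongs to a fixed finite set of ideals of $\OO$.

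\begin{lemma}\label{lem:tube}
For $0<\eta\le1\le Y$, there are $O(\eta^2Y^2)$ steep vectors with $|\xi_+|\le\eta$ and $|\xi_-|\le Y$ which lie on no resonant line.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the convex body defined by the two inequalities, and assume that it contains such a vector. Let $j$ be the complex dimension of the span of $L^*\cap\mathcal B$. Choose successively shortest vectors $\xi_1,\dots,\xi_j\in L^*$, independent over $\C$, for the norm with unit ball $\mathcal B$. Let $\lambda_1\le\dots\le\lambda_j\le1$ be their norms. The real successive minima with indices $2i-1$ and $2i$ are at least $\lambda_i$, and those beyond $2j$ exceed $1$. Hence $\#(L^*\cap\mathcal B)\ll(\lambda_1\cdots\lambda_j)^{-2}$.

The components $\xi_-$ all lie in one complex line, so \eqref{eq:wedge} gives $\lambda_1\cdots\lambda_j\,\eta^{j-1}Y\gg1$. This settles the case $j\ge2$. If $j=1$, then $\xi_1$ is steep and its line is not resonant, so $\kappa<|(\xi_1)_+||\xi_1|\ll\lambda_1^2\eta Y$. Thus $1\le\lambda_1^{-2}\ll\eta Y$, and so $\lambda_1^{-2}\ll\eta^2Y^2$.
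\end{proof}

Put $f(y)=|y|^{2n-2}W(y)$. We write the Fourier transform of a radial function on $\C$ as a function of the radius. Define
\[
Z_{\ell,c}(b)=\sum_{0\ne\xi\in L^*\cap\ell}S_c(\xi)\,\widehat f(b|\xi|/c).
\]

\begin{proposition}\label{prop:lines}
There are numbers $b_{\ell,\omega}\in[1/2,3]$, independent of $t$ and $W$, such that
\[
\mathcal E(W)=\frac1{2V}\sum_{\ell\text{ resonant}}\ \sum_{c\le t}\int_{S^{2n-1}}Z_{\ell,c}(b_{\ell,\omega})\,d\omega+O(t^{2n-5/3+\eps}).
\]
\end{proposition}
\begin{proof}
We start from \eqref{eq:dual}, whose error term is acceptable. Since $p/2-1\ge2$, Lemma~\ref{lem:tube}, \eqref{eq:pack} and a dyadic decomposition in $|\xi_+|$ give
\[
\sum_{|\xi|\le Y}e^{-|\xi_+|^2}\min\Big(1,\frac c{t|\xi_+|}\Big)^{p/2-1}\ll Y^2\Big(\frac ct\Big)^2\log t,
\]
where the sum is over the steep vectors on no resonant line. By \eqref{eq:term} and \eqref{eq:dyadic}, these vectors contribute
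\begin{equation}\label{eq:offline}
\ll t^{2n-2+\eps}\Big(\frac tH\Big)^{1/2}\sum_{c\le t}c^{3/2-n}\Big(\frac ct\Big)^2\ll t^{2n-2+\eps}H^{-1/2}\ll t^{2n-5/3+\eps}.
\end{equation}

By \eqref{eq:lacunary}, the resonant lines contain in total $O(Y^2)$ nonzero vectors of $L^*$ of length at most $Y$. For these vectors we first replace $e(k\zeta)=1+O(1/t)$ by $1$, at a cost of $O(t^{2n-3}(t/H)^{1/2})$. We then replace $S_c(\xi,u)$ by $S_c(\xi)$ and integrate over all of $\R$. This alters the integrand only on the following two sets.

On the set where $|u|>1/(2ct)$ and $4v\le|\xi_-|$, the integral of $|I_\zeta(\xi/c)|$ is
\[
\ll(ct)^{n-1}K(|\xi|/c)\le t^{2n-2}(c/t)^2K(|\xi|/c).
\]
The total is again bounded by \eqref{eq:offline}. On the set where $4v>|\xi_-|$, the first bound of Lemma~\ref{lem:osc} shows that the integral is $O(t(ct/|\xi|)^{n-1/2})$. This is summable over the resonant lines, as $n-1/2>2$, and the total is bounded by \eqref{eq:minor}.

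Finally apply \eqref{eq:inversion} with $s=|y|^2$, and substitute $\omega y/|y|$ for $\omega$. This gives
\[
\int_\R I_\zeta(\xi/c)\,du=\frac12\int_{S^{2n-1}}\widehat f\big(2|\xi_--\omega^*\xi_+|/c\big)\,d\omega.
\]
The ratio $b_{\ell,\omega}=2|\xi_--\omega^*\xi_+|/|\xi|$ is constant on $\ell$, and it lies in $[1/2,3]$ because $\xi$ is steep.
\end{proof}

The next lemma is a form of Cram\'er's mean value argument \cite{Cr}. It does not involve $n$, and we use it again in Section~6.

\begin{lemma}\label{lem:cramer}
Let $w_0$ be a monotone function, possibly depending on $T$, such that $w_0(|y|/t)$ is a cutoff of radius $t$ and width $\asymp T^{-2/3}$ for $T\le t\le2T$. Fix an integer $m\ge0$ and put $f_t(y)=|y|^{2m}w_0(|y|/t)$. If $|\mu|\gg1$, $1\le c\ll T$ and $|\alpha(\xi)|\le1$, then
\[
\Big\|\sum_{0\ne\xi\in\mu\OO}\alpha(\xi)\widehat{f_t}(|\xi|/c)\Big\|_T\ll T^{2m+1/2}\Big(\frac c{|\mu|}\Big)^{3/2}\Big(1+T^\eps\Big(\frac cT\Big)^{1/2}\Big).
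\]
\end{lemma}
\begin{proof}
By repeated integration by parts, the terms with $|\xi|>T^3$ contribute $O(|\mu|^{-3})$. Put $d\nu(s)=-d(s^{2m}w_0(s))$. This measure is supported in $[0,2]$ and satisfies $\int s^{-1/2}|d\nu(s)|\ll1$. Writing $f_t$ as a superposition of indicator functions of discs, we get
\begin{align*}
\widehat{f_t}(\varrho)&=t^{2m}\int\frac{st}\varrho J_1(2\pi st\varrho)\,d\nu(s)\\
&=\frac{t^{2m+1/2}}{\pi\varrho^{3/2}}\int s^{1/2}\cos\Big(2\pi st\varrho-\frac{3\pi}4\Big)d\nu(s)+O\Big(\frac{t^{2m-1/2}}{\varrho^{5/2}}\Big).
\end{align*}
The error terms sum to $O(T^{2m-1/2}(c/|\mu|)^{5/2})$, which is acceptable. In the main term $|\xi|=|\mu|\sqrt j$ with $j\in\mathbb N$, and each $j$ occurs $O(j^\eps)$ times. For $B_j\ll j^\eps$ and $\beta>0$, expanding the square gives
\[
\Big\|\sum_{j\ll T^6}\frac{B_j}{j^{3/4}}e(\pm\beta t\sqrt j)\Big\|_T^2\ll1+\frac1{\beta T}\sum_{\substack{j,j'\ll T^6\\ j\ne j'}}\frac{(jj')^{-3/4+\eps}}{|\sqrt j-\sqrt{j'}|}\ll1+\frac{T^\eps}{\beta T}.
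\]
Take $\beta=s|\mu|/c$ and apply Minkowski's inequality in $s$.
\end{proof}

\begin{proposition}\label{prop:C}
For $\F=\C$, $n\ge3$ and admissible $\theta$, we have $E_t(z)\ll t^{2n-2+\theta}$ and $\|E_t(z)\|_T\ll T^{2n-3/2}$.
\end{proposition}
\begin{proof}
The error terms in \eqref{eq:sandwich} and Proposition~\ref{prop:lines} are $O(t^{2n-5/3+\eps})$, so only the sums $Z_{\ell,c}(b)$ remain.

Let $\Lambda=b(L^*\cap\ell)=b\mu\mathfrak a$. Its Euclidean dual is $\Lambda'=\mu'\mathfrak a$ with $|\mu'|\asymp1/h_\ell$. As a function of $\lambda=b\xi$, the sum $S_c(\xi)$ is periodic modulo $c\Lambda$. Write it as $\sum_{y\in\Lambda'/c\Lambda'}\beta(y)e(\lambda\cdot y/c)$. Parseval's identity and Cauchy's inequality give $\sum_y|\beta(y)|\ll c\gamma_c$. By Poisson summation,
\[
Z_{\ell,c}(b)=\sum_y\beta(y)\Big(\covol(c\Lambda')\sum_{x\in y+c\Lambda'}f(x)-\int_\C f\Big).
\]
The function $f$ is a superposition, of total mass $O(t^{2n-2})$, of indicator functions of discs of radius at most $2t$. The analogue of \eqref{eq:adm} holds for $\mathfrak a$, which is a finite union of cosets of a multiple of $\OO$. Since $th_\ell/c\gg1$, we obtain
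\[
Z_{\ell,c}(b)\ll c\gamma_c\,t^{2n-2}\Big(\frac c{h_\ell}\Big)^2\Big(\frac{th_\ell}c\Big)^\theta
=t^{2n-2+\theta}\,h_\ell^{\theta-2}\,c_0^{1/2}c^{5/2-n-\theta+\eps}.
\]
This is summable in $\ell$ by \eqref{eq:lacunary}, and in $c$ because $n\ge3$ and $\theta>1/2$.

For the mean square, take $W^\pm(y)=w_0^\pm(|y|/t)$ as in Lemma~\ref{lem:cramer}. For $c\le2T$ that lemma gives
\[
\|Z_{\ell,c}(b)\|_T\ll T^{2n-3/2}h_\ell^{-3/2}c_0^{1/2}c^{1-n+\eps}\big(1+T^\eps(c/T)^{1/2}\big).
\]
The sum over $\ell$ and $c\le2T$ is $O(T^{2n-3/2})$.
\end{proof}

\section{The complex hyperbolic plane}

In this section $\F=\C$ and we are in the block case \eqref{eq:block}. We allow any $n\ge2$ until Proposition~\ref{prop:plane}. Put $m(y)=a|y|^2-k$, and let $r_A(m)$ be the number of $x\in\OO^n$ with $A[x]=m$. Then $N(t)=\sum_{y\in\OO,\,|y|\le t}r_A(m(y))$.

The theta series of $A$ is a modular form of weight $n$ on a congruence subgroup. By Hecke's description of the Eisenstein series and Deligne's bound for cusp forms, there are $M\in\mathbb N$ and a function $\phi$ on $(\Z/M\Z)^2$ such that
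\[
r_A(m)=\sum_{l\mid m}\phi(l,m/l)\,(m/l)^{n-1}+O(m^{(n-1)/2+\eps})\qquad(m\ge1).
\]
Put $g_l(y)=l^{1-n}\phi(l,m(y)/l)$ if $l\mid m(y)$, and $g_l(y)=0$ otherwise. For $|y|\ll T$, $m(y)\ge1$ and $1\le D\le T$, it follows that
\begin{equation}\label{eq:hecke}
r_A(m(y))=m(y)^{n-1}\sum_{l\le D}g_l(y)+O(T^{2n-2+\eps}/D).
\end{equation}
We need the circle problem in arithmetic progressions. For $\Z[i]$, pointwise bounds of the following kind are known; see \cite{To}. Here $l_0$ is defined as in Section~2, for the lattice $\OO$ with the form $a|y|^2$.

\begin{lemma}\label{lem:AP}
For $l\ge1$ and $0\le s<M$ there is $\varrho_{l,s}\ll l^{-1+\eps}$ such that
\[
\Delta_{l,s}(R)=\#\{y\in\OO:|y|\le R,\ m(y)\equiv ls\bmod lM\}-\varrho_{l,s}R^2
\]
satisfies $\Delta_{l,s}(T)\ll l_0^{1/2}T^{2/3+\eps}$ and $\|\Delta_{l,s}\|_T\ll l_0^{1/2}T^{1/2+\eps}$ whenever $l\ll T$.
\end{lemma}
\begin{proof}
Let $\OO'$ be the Euclidean dual of $\OO$, which is similar to $\OO$. Weight the count by a cutoff $W$, detect the congruence with additive characters, and apply Poisson summation. We get
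\[
\frac1{lMv_\OO}\sum_{c\mid lM}\sum_{\xi\in\OO'}S'_c(\xi)\,\widehat W(|\xi|/c),
\]
where $S'_c$ is a sum of the type in Lemma~\ref{lem:gauss}, of rank two and with $-k-ls$ in place of $k$. Since $(c,k+ls)\le kM$, we have $S'_c(\xi)\ll c_0^{1/2}c^{-1/2+\eps}$. The terms with $\xi=0$ define $\varrho_{l,s}$ and give its bound.

By Lemma~\ref{lem:osc} and \eqref{eq:dyadic}, the other terms contribute $O(l_0^{1/2}l^\eps(lT/H)^{1/2})$. Removing the smoothing by a majorant and a minorant costs $O(THl^{-1+\eps})$. The choice $H=lT^{-1/3}$ gives the first estimate. For the second, take $H\asymp T^{-2/3}$ and apply Lemma~\ref{lem:cramer} with $m=0$ to each $c$.
\end{proof}

\begin{proposition}\label{prop:plane}
In the block case with $\F=\C$ and $n=2$, we have $E(t)\ll t^{8/3+\eps}$ and $\|E\|_T\ll T^{5/2+\eps}$.
\end{proposition}
\begin{proof}
Fix a real $\psi\in C_c^\infty(-1,1)$ of integral one whose moments of orders $1,\dots,4$ vanish. Let $T\le t\le2T$ and $2\le J\le T^{1/2}$. Put $t'=t(1+s/J)$ and, for any function $P$, put $\widetilde P(t)=\int P(t')\psi(s)\,ds$. This operation fixes polynomials of degree at most $4$. We have $\widetilde E(t)=\mathcal E(W)$ for a cutoff of width $\asymp T/J$, so \eqref{eq:smooth} gives
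\begin{equation}\label{eq:Etilde}
\widetilde E(t)\ll T^{5/2+\eps}J^{1/2}.
\end{equation}

By Lemma~\ref{lem:AP}, $\sum_{l\le T}\sum_{|y|\le R}g_l(y)=\varrho R^2+\Delta(R)$ with $\varrho$ independent of $R$. On $[T/2,4T]$ the function $\Delta$ is $O(T^{2/3+\eps})$, and its root mean square is $O(T^{1/2+\eps})$. There are $O(T^2/J)$ points $y\in\OO$ with $|y|$ between $t$ and $t'$. So \eqref{eq:hecke} with $D=T$ gives
\[
N(t')-N(t)=\int_t^{t'}(aR^2-k)\,d\big(\varrho R^2+\Delta(R)\big)+O(T^{3+\eps}/J).
\]
Integration against $\psi$ annihilates the part containing $\varrho$. Integrating the other part by parts, we find
\begin{equation}\label{eq:unsmooth}
E(t)-\widetilde E(t)\ll\frac{T^{3+\eps}}J+T^2\Big(|\Delta(t)|+\int_{-1}^1|\Delta(t')|\,ds+\frac1T\int_{T/2}^{3T}|\Delta(R)|\,dR\Big).
\end{equation}
With $J=T^{1/3}$, the bounds \eqref{eq:Etilde} and \eqref{eq:unsmooth} prove the pointwise estimate. With $J=T^{1/2}$, \eqref{eq:unsmooth} gives $\|E-\widetilde E\|_T\ll T^{5/2+\eps}$. It remains to prove that
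\begin{equation}\label{eq:spectral}
\|\widetilde E\|_T\ll T^{5/2}+T^2J.
\end{equation}

By \cite[Prop.~2.3]{La}, $N(t)$ is a finite linear combination of orbit counting functions for a lattice acting on $\mathrm H^2_\C$. The count is over a ball of radius $R$, where $\cosh R=\sqrt{a/k}\,t$. Write the spectral values of the Laplacian as $4+\lambda^2$, and let $h_\lambda(t)$ be the spherical transform of this ball. The spectral expansion gives
\[
\widetilde N(t)=\int\widetilde h_\lambda(t)\,d\mu(\lambda)
\]
for a fixed real measure $\mu$, supported on $[0,\infty)$ and on finitely many points $i\nu$ with $0<\nu\le2$. The local Weyl bound in real dimension four and Cauchy's inequality give $|\mu|([j-1,j])\ll j^3$ for $j\ge1$.

Up to a constant factor, $h_\lambda(t)=\sinh^4R\,\cosh^2R\;\varphi^{(2,1)}_\lambda(R)$, where the Jacobi function has the expansion
\[
\varphi^{(2,1)}_\lambda(R)=\sum_\pm\mathbf c(\pm\lambda)(2\cosh R)^{\pm i\lambda-4}\,{}_2F_1\Big(2\mp\frac{i\lambda}2,1\mp\frac{i\lambda}2;1\mp i\lambda;\frac1{\cosh^2R}\Big),
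\]
with $\mathbf c(\pm\lambda)\ll\lambda^{-5/2}$ for $\lambda\ge1$; see \cite[\S2]{Ko}. For $1\le\lambda\le T$ the hypergeometric series is $1+O(\lambda/T^2)$. Hence, in this range,
\[
h_\lambda(t)=\mathrm{Re}\big(b(\lambda)t^{2+i\lambda}\big)+O(\lambda^{-3/2}),\qquad b(\lambda)\ll\lambda^{-5/2}.
\]
Moreover $h_\lambda(t)\ll t^2\log t$ for $0\le\lambda\le1$, and $h_{i\nu}(t)=b_\nu t^{2+\nu}+O(t^2)$. Applying powers of the Laplacian to the smoothed kernel gives $\widetilde h_\lambda(t)\ll_jT^4(J/\lambda)^{2j}$, so the range $\lambda>T$ is negligible. With $\Psi_J(w)=\int(1+s/J)^w\psi(s)\,ds$, we conclude that
\[
\widetilde E(t)=\sum_\nu\kappa_\nu\Psi_J(2+\nu)t^{2+\nu}+\mathrm{Re}\int_1^Tb(\lambda)\Psi_J(2+i\lambda)t^{2+i\lambda}d\mu(\lambda)+O(T^{5/2}).
\]
Here the sum is finite, the $\kappa_\nu$ do not depend on $J$ or $T$, and $\Psi_J(2+i\lambda)\ll(1+\lambda/J)^{-10}$.

Take first a large fixed $J$. Then $\Psi_J(2+\nu)\ne0$ and the integral is $O(T^2)$, so \eqref{eq:Etilde} forces $\kappa_\nu=0$ for $\nu>1/2$. The finite sum is therefore $O(T^{5/2})$ for every $J$. By Gallagher's mean value inequality \cite{Ga}, the mean square of the integral is
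\[
\ll T^4\sum_{j\ge1}\Big(\int_j^{j+1}|b(\lambda)\Psi_J(2+i\lambda)|\,d|\mu|(\lambda)\Big)^2\ll T^4\sum_{j\ge1}j\,(1+j/J)^{-20}\ll T^4J^2.
\]
This proves \eqref{eq:spectral}.
\end{proof}

\section{Lower bounds}

We remain in the block case, so $C>0$. For $\R$ and $\HH$ the lower bounds come from the jumps of $N(t)$, as in \cite{PR}.

\begin{proposition}\label{prop:jump}
We have $\|E\|_T\gg T^{n-2}$ if $\F=\R$. If $\F=\HH$ and $n\ge2$, then $\|E\|_T\gg T^{4n}$ and $E(t)=\Omega(t^{4n}\log\log t)$.
\end{proposition}
\begin{proof}
The function $N(t)$ is constant while $t$ (for $\R$), or $t^2$ (for $\HH$), stays between two consecutive integers. On such an interval the main term has derivative $\asymp t^{2\rho-1}$, and it increases by $\asymp t^{n-2}$, respectively $\asymp t^{4n}$. This proves the mean square bounds.

For $\F=\HH$, the jump at $t^2=m$ is $r_\OO(m)r_A(am-k)$, where $r_\OO(m)$ counts the elements of $\OO$ of norm $m$. Let $D$ be the discriminant of $\OO$. The theta series of $\OO$ is the sum of the Eisenstein series of its genus and a cusp form of weight two, so $r_\OO(m)=c_\OO\sum_{l\mid m,\,(l,D)=1}l+O(m^{1/2+\eps})$ with $c_\OO>0$. Choose $m_0>k/a$ at which there is a jump. Since $A$ has at least $8$ real variables and represents $am_0-k$, there is a multiple $M$ of $Dm_0$ such that the singular series of $A$ at $am-k$ is $\gg1$ for $m\equiv m_0\pmod M$. Thus $r_A(am-k)\gg m^{2n-1}$ for large $m$ in this class. Take the least such $m$ divisible by all primes up to $Y$ that do not divide $M$. As $Y\to\infty$, Mertens' theorem gives $r_\OO(m)\gg m\log\log m$.
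\end{proof}

For $\C$ the jumps are only $O(t^{2n-2+\eps})$. Instead we isolate a single frequency in $E(t)$, as in Hardy's treatment of the circle problem. The difficulty is to show that some frequency has a nonzero coefficient.

\begin{proposition}\label{prop:omega}
For $\F=\C$, $n\ge2$ and all large $T$, we have $\frac1T\int_T^{2T}|E(t)|\,dt\gg T^{2n-3/2}$.
\end{proposition}
\begin{proof}
The function $g_l$ of Section~6 is periodic modulo $lM\OO$, so
\[
g_l(y)=\sum_{\eta\in(lM)^{-1}\OO/\OO}\widehat g_l(\eta)\,e\big(\mathrm{Im}(\bar\eta y)/v_\OO\big).
\]
We have $g_l\ll1/l$, and its support has density $O(l^{-1+\eps})$ by Lemma~\ref{lem:AP}. Hence
\begin{equation}\label{eq:ghat}
\widehat g_l(\eta)\ll l^{-2+\eps},\qquad\sum_{\eta\bmod\OO}|\widehat g_l(\eta)|^2\ll l^{-3+\eps}.
\end{equation}
Sum \eqref{eq:hecke} over $|y|\le T$ with $D=T^{1/2}$, and compare with $N(T)\sim a^nCT^{2n}$. This shows that $b_0:=\sum_l\widehat g_l(0)=anv_\OO C/\pi>0$. For $j\in\mathbb N$ put
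\[
b_j=\sum_{l\ge1}\ \sum_{\eta\in(lM)^{-1}\OO,\ |\eta|^2=j}\widehat g_l(\eta).
\]
The series converges absolutely by \eqref{eq:ghat}.

\emph{Step 1: $b_j\ne0$ for some $j\ge1$.} Let $P=D!$, where now $D\ge\max(M,|d_\OO|)$ is a fixed integer and $d_\OO$ is the discriminant of $\OO$. For a class $\eta_0\in\C/\OO$ of finite order $o$, let $\Gamma(\eta_0)$ be the mean over $\eta\in\eta_0+\OO$ of the periodic function
\[
1_{|\eta|^2\in\Z}\;e(|\eta|^2/P)=\frac1{o^2}\sum_{u\bmod o^2}e\big((uP+1)|\eta|^2/P\big).
\]
If $\iota(j)$ counts the ideals of $\OO$ of norm $j$, then $\iota(m^2j)\ll m^\eps\iota(j)$, as one checks prime by prime. So there are $O(l^\eps Y)$ points $\eta\in(lM)^{-1}\OO$ with $|\eta|^2\in\Z\cap[1,Y]$. By \eqref{eq:ghat} and dominated convergence,
\begin{equation}\label{eq:mean}
\lim_{Y\to\infty}\frac1Y\sum_{1\le j\le Y}b_j\,e(j/P)=\frac\pi{v_\OO}\sum_l\ \sum_{\eta_0\in(lM)^{-1}\OO/\OO}\widehat g_l(\eta_0)\Gamma(\eta_0).
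\end{equation}

The dual of $\OO$ under $2\mathrm{Re}(\bar\eta\xi)$ is $\OO^\#=d_\OO^{-1/2}\OO$. For $\xi\in\OO^\#$ we have $P\xi\in\OO$ and $P|\xi|^2\in\Z$. Translating $\eta$ by $P\xi$ multiplies $e((uP+1)|\eta|^2/P)$ by $e(2(uP+1)\mathrm{Re}(\bar\eta_0\xi))$. Its mean therefore vanishes unless $o\mid uP+1$. By Weyl differencing, the squared modulus of this mean is always at most $[\OO:P\OO^\#]^{-1}$, with equality for $\eta_0=0$. Thus $\Gamma(0)\ne0$, $|\Gamma(\eta_0)|\le|\Gamma(0)|/o$, and $\Gamma(\eta_0)=0$ unless $(o,P)=1$.

It follows that a class $\eta_0\ne0$ contributes to \eqref{eq:mean} only when $l>D$. For each $o\mid lM$ there are at most $o^2$ classes of order $o$. By Cauchy's inequality and \eqref{eq:ghat}, the double sum in \eqref{eq:mean} equals
\[
\Gamma(0)\Big(b_0+O\Big(\sum_{l>D}l^{-3/2+\eps}\Big)\Big).
\]
This is nonzero for large $D$, which proves the claim.

\emph{Step 2: the corresponding frequency occurs in $E$.} Fix $j\geq1$ with $b_j\neq0$ and put $\lambda=\sqrt j/v_\OO$. Choose a nonzero $\psi\ge0$ in $C_c^\infty(1,2)$, let $\Psi(y)=\psi(|y|/T)e(\lambda|y|)$, and consider
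\begin{equation}\label{eq:test}
\mathcal J=\int(at^2-k)^{1-n}\psi(t/T)e(\lambda t)\,dN(t).
\end{equation}
By \eqref{eq:hecke}, truncated at $T^{2/3}$, and Poisson summation,
\[
\mathcal J=\frac1{v_\OO}\sum_{l\le T^{2/3}}\ \sum_{\eta\in(lM)^{-1}\OO}\widehat g_l(\eta)\,\widehat\Psi(|\eta|/v_\OO)+O(T^{4/3+\eps}).
\]
Here $\widehat\Psi(\varrho)=2\pi\int\psi(s/T)e(\lambda s)J_0(2\pi\varrho s)s\,ds$. The asymptotic expansion of $J_0$ and integration by parts give
\[
\widehat\Psi(\varrho)\ll T^{3/2}(1+T|\varrho-\lambda|)^{-3},\qquad\widehat\Psi(\lambda)\sim\kappa T^{3/2}\quad\text{with }\kappa\ne0.
\]
The values $|\eta|^2$ lie in $(lM)^{-2}\Z$, and each value up to $2j$ is taken $O(l^\eps)$ times. So the sum of $|\widehat\Psi(|\eta|/v_\OO)|$ over $|\eta|^2\ne j$ is $O(T^{1/2}l^{2+\eps})$. These terms contribute $O(T^{7/6+\eps})$ in all, and hence $\mathcal J\sim\kappa b_jT^{3/2}/v_\OO$.

On the other hand, the smooth main term of $N(t)$ contributes $O(1)$ to \eqref{eq:test}, by repeated integration by parts. One integration by parts in the remaining term gives $\mathcal J\ll1+T^{2-2n}\int_T^{2T}|E(t)|\,dt$. The proposition follows.
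\end{proof}

\section{Main theorem}

Recall that $2\rho=(n+1)r-2$, that $C$ is given by \eqref{eq:C}, and that every $\theta\in(131/208,1]$ is admissible in the sense of \eqref{eq:adm}.

\begin{theorem}\label{thm:main}
Let $Q$ be an $\F$-hermitian matrix of signature $(n,1)$ with entries in $\OO$, let $k\ne0$ be an integer, and let $z\in\F^{n+1}$ satisfy $Q[z]=-1$. Write
\[
\#\{x\in\OO^{n+1}:Q[x]=-k,\ |Q(z,x)|\le t\}=Ct^{2\rho}+E_t(z).
\]
The following estimates hold as $t,T\to\infty$, uniformly for $z$ in compact sets.
\begin{enumerate}
\item[(i)] If $\F=\HH$ and $n\ge2$, then $E_t(z)\ll t^{4n+\eps}$.
\item[(ii)] If $\F=\C$ and $n\ge3$, then $E_t(z)\ll t^{2n-2+\theta}$ for every admissible $\theta$, and $\|E_t(z)\|_T\ll T^{2n-3/2}$. If $\F=\C$ and $n=2$, then $E_t(z)\ll t^{3+\eps}$.
\item[(iii)] If $\F=\R$, then $E_t(z)\ll t^{n-2}$ for $n\ge5$, and $E_t(z)\ll t^{2+\eps}$ for $n=4$.
\end{enumerate}
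In the block case \eqref{eq:block} we have in addition:
\begin{enumerate}
\item[(iv)] If $\F=\C$ and $n=2$, then $E(t)\ll t^{8/3+\eps}$ and $\|E\|_T\ll T^{5/2+\eps}$.
\item[(v)] For $n$ in the ranges above, $\|E\|_T\gg T^{4n}$, $T^{2n-3/2}$, $T^{n-2}$ for $\F=\HH,\C,\R$ respectively. For $\F=\HH$, also $E(t)=\Omega(t^{4n}\log\log t)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Proposition~\ref{prop:H}, and part (ii) for $n\ge3$ is Proposition~\ref{prop:C}. Part (ii) for $n=2$ and part (iii) follow from \eqref{eq:sandwich} and \eqref{eq:smooth} with $H=1$. Part (iv) is Proposition~\ref{prop:plane}, and part (v) follows from Propositions~\ref{prop:jump} and~\ref{prop:omega}.
\end{proof}

\begin{remark}\label{rmk:dimension}
For $\F=\C$, the statement printed as \cite[Thm.~3.2]{La} would express $N(t)$ as a finite sum of terms $\kappa e^{\beta s}$, where $\cosh s=\sqrt{a/k}\,t$, plus $O(t^{2n-2+2/(n+1)+\eps})$. The smooth terms contribute $O(1)$ to \eqref{eq:test}, so this would give $\mathcal J\ll T^{1+2/(n+1)+\eps}$. For $n\ge4$ that contradicts $|\mathcal J|\asymp T^{3/2}$. The theorem of \cite{BMW} involves the real dimension, and \eqref{eq:old} lists the exponents it supports. The leading coefficient in \cite[Thm.~5.1]{La} is not affected, and agrees with $a^\rho C$.
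\end{remark}

\begin{example}
Let $\OO=\Z[i]$, $Q=I_{2,1}$ and $k=1$, so that $\delta(Q,-1)=24/\pi^3$ by \cite[\S5]{La}. The number of Gaussian integer solutions of $|x_1|^2+|x_2|^2-|x_3|^2=-1$ with $|x_3|\le t$ is
\[
12t^4+O(t^{8/3+\eps}),
\]
and the error has root mean square $T^{5/2+o(1)}$ on $[T,2T]$. The exponent in \eqref{eq:old} is $16/5$.
\end{example}

\begin{example}
Let $\OO$ be the Hurwitz order, for which $v_\OO=1/2$, and let $Q=I_{n,1}$ with $n\ge2$. For every $k\in\mathbb N$,
\[
N(t)=\frac{2^{n+1}\pi^{2n+2}}{(2n+1)\,(2n-1)!}\;\delta(I_{n,1},-k)\;t^{4n+2}+O(t^{4n+\eps}),
\]
and the formula becomes false if $\eps$ is omitted.
\end{example}

\end{document}
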